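\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{hproof}{\begin{proof}[Proof sketch]}{\end{proof}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Fisher Markets with Linear Constraints: A Complexity Dichotomy in the Number of Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the buyers in a Fisher market face linear constraints besides their budgets, the Eisenberg--Gale program no longer yields equilibrium prices. Jalota, Pavone, Qi and Ye showed that the equilibria are instead the fixed points of a budget perturbed version of that program, and asked whether these can be computed in polynomial time. We answer this question for every fixed number $n$ of buyers and every bound $k$ on the number of buyers with non-homogeneous constraints. An exact equilibrium can be computed in polynomial time if $n\le 2$ or $k\le 1$, and the problem is PPAD-complete in all other cases. For $k\le1$ and unrestricted $n$, an $\eps$-equilibrium can be computed in time polynomial in the input length and $\log(1/\eps)$.

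Hardness holds for three buyers with equal budgets, one of whom is unconstrained while the other two have disjoint knapsack constraints on at most three goods each. It also holds for three buyers with increasing piecewise linear concave utilities. This settles the exact version of a question of Devanur and Kannan, and shows that the dependence on $1/\eps$ in the approximation scheme of Garg, Tao and V\'egh cannot be made polylogarithmic unless PPAD is solvable in polynomial time. Finally, we give a market with two buyers and one constraint on which the fixed point iteration for the budget perturbations cycles.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Walras asked for prices at which the independent choices of all agents exactly use up the available goods. In Fisher's version of this question, every buyer arrives with a fixed amount of money. Eisenberg and Gale \cite{EG,Eis} showed that for linear utilities, and more generally for homogeneous ones, a single convex program answers it: the equilibrium prices are the multipliers of the program's capacity constraints.

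In many allocation problems money is not a buyer's only restriction. She may be limited to one unit from a group of goods, or have to keep two goods in proportion. Jalota, Pavone, Qi and Ye \cite{JPQY} modelled this by giving buyer $i$ constraints $A^{(i)}x_i\le b_i$. Their main theorem \cite[Theorem 5]{JPQY} assumes that every buyer values some unconstrained good. It states that the equilibria are the solutions of an Eisenberg--Gale program with budgets $w_i+\lambda_i$ at which $\lambda_i=b_i\cdot r_i$, where $r_i$ is the multiplier of buyer $i$'s constraints. The theorem does not say how to find $\lambda$. The authors iterated the map $\lambda\mapsto(b_i\cdot r_i)_i$ and observed convergence in experiments. They left open both the convergence of this iteration and the existence of a polynomial time algorithm.

When the number of buyers grows, the model contains markets that are known to be PPAD-hard. However, the fixed point has only one coordinate for each buyer with $b_i\neq0$, however many goods and constraints there are. It is therefore natural to hope for an exact algorithm when there are few such buyers. In this work we determine when that hope is justified.

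\subsection{Our Contribution}

Let $n$ be the number of buyers, of whom at most $k$ have $b_i\ne0$, and let $L$ be the input length. Table~\ref{tab:results} lists our main results. They show that the problem is tractable if $\min\{k,n-1\}\le1$ and PPAD-hard otherwise.

\begin{table}[h]
\centering
\begin{tabular}{|l|p{0.5\linewidth}|l|}
\hline
\textbf{Buyers} & \textbf{Complexity} & \textbf{Reference}\\ \hline
$n\le2$ & Exact rational equilibrium in time $\poly(L)$ & Theorem~\ref{thm:two}\\ \hline
$k\le1$, any $n$ & $\eps$-equilibrium in time $\poly(L,\log(1/\eps))$; exact equilibrium in time $\poly(L)$ if $n$ is fixed & Theorem~\ref{thm:one}\\ \hline
$k\ge2$, fixed $n\ge3$ & PPAD-complete, both exactly and with $\eps$ given in binary & Theorems~\ref{thm:member} and \ref{thm:hard}\\ \hline
\end{tabular}
\caption{The complexity of Fisher markets with linear constraints.}
\label{tab:results}
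\end{table}

The algorithms rest on a form of the fixed point characterization that requires no unconstrained good (Theorem~\ref{thm:char}). We allow goods of price zero to remain unsold and satiated buyers to keep money, so that an equilibrium always exists. Under the existence conditions of \cite{JPQY} this is the same notion of equilibrium as theirs, and our hard instances satisfy those conditions.

The hardness result needs only three buyers with equal budgets and disjoint knapsack constraints. We then remove the constraints altogether and obtain hardness for three buyers with increasing piecewise linear concave (PLC) utilities (Theorem~\ref{thm:plc}). We also show that the iteration of \cite{JPQY} can cycle, even on a market that our algorithms solve (Proposition~\ref{prop:cycle}).

\subsection{Related Work}

With an unbounded number of buyers, Fisher markets with separable PLC utilities are PPAD-hard \cite{CT,VY}, even for a constant error \cite{DFHM}. Approximating equilibria of Hylland--Zeckhauser matching markets, in which each buyer has one knapsack, is PPAD-hard \cite{CCPY}, even with three utility values \cite{PSTV}. Computing them exactly is FIXP-complete \cite{LTY}. In all these reductions the number of buyers grows with the instance.

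For a fixed number of buyers, the results known to us are algorithms. Devanur and Kannan \cite{DK} compute exact equilibria for separable PLC utilities, and left the non-separable case open. Alaei, Jalaly Khalilabadi and Tardos \cite{AJT} give an exact algorithm for matching markets. The closest work is by Garg, Tao and V\'egh \cite{GTV}, whose model includes ours. They prove that equilibria exist, and compute an approximate one by solving $O((n/\eps^2)^n)$ linear programs. This answers the approximate version of the question in \cite{DK}. We answer the exact version: positively for two buyers, and by PPAD-completeness from three buyers on.

Several of our tools come from elsewhere. Parametrizing equilibria by welfare weights is due to Negishi \cite{Neg}, and Echenique and Wierman \cite{EW} used it to approximate equilibria with a fixed number of agents. A one-dimensional search for Eisenberg--Gale markets with two agents appears in \cite{CDV}. Our reduction starts from the two-dimensional Sperner problem \cite{CD}, and handles errors in bit extraction with the averaging technique of \cite{DGP,CDT}. Geometrically decreasing weights are a known way to make an optimization problem evaluate a circuit; see \cite{FGHS}. What we add is a way to do this with the knapsacks of two buyers, so that the circuit's outputs, and almost nothing else, determine what the buyers spend.

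\textbf{Organization}: Section~\ref{sec:iop} sets up the individual problem, and Section~\ref{sec:sop} characterizes equilibria through a social problem. Section~\ref{sec:cycle} treats the fixed point iteration. The algorithms are in Section~\ref{sec:alg} and the hardness results in Section~\ref{sec:hard}. Section~\ref{sec:concl} concludes, and the appendix contains the longer proofs.

\section{Properties of the Individual Optimization Problem}\label{sec:iop}

We first fix the model and the notion of equilibrium. We then show that a buyer who gives money very little weight is satiated.

\subsection{Modelling Framework}\label{sec:model}

There are $n$ buyers and $m$ divisible goods, and good $j$ has capacity $s_j>0$. Buyer $i$ has a budget $w_i>0$, a utility vector $u_i\in\R^m_{\ge0}$, and a feasible set
\[
X_i=\{x\in\R^m_{\ge0}: A^{(i)}x\le b_i\},\qquad b_i\ge0 .
\]
All data are rational, $L$ is their total bit length, and $W=\sum_iw_i$. Buyer $i$ is \emph{homogeneous} if $b_i=0$ or she has no constraints. At most $k$ buyers are not homogeneous. A \emph{knapsack} constraint has the form $\sum_{j\in t}x_{ij}\le b_t$ for a set $t$ of goods. At prices $p$, buyer $i$ solves the individual optimization problem
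\begin{equation}\tag{IOP}
V_i(p)=\sup\{u_i\cdot x: x\in X_i,\ p\cdot x\le w_i\}.
\end{equation}
A bundle is \emph{satiating} for her if it maximizes $u_i\cdot x$ over all of $X_i$.

\begin{definition}(Market Equilibrium)\label{def:eq}
Let $p\ge0$, $x_i\in X_i$ for all $i$, and $\sum_ix_i\le s$. The pair $(x,p)$ is an \emph{equilibrium} if $p\cdot(s-\sum_ix_i)=0$ and each $x_i$ is a cheapest optimal solution of IOP. It is an \emph{$\eps$-equilibrium} if
\[
p\cdot\Big(s-\sum_ix_i\Big)\le\eps,\qquad p\cdot x_i\le w_i+\eps,\qquad u_i\cdot x_i\ge V_i(p)-\eps\quad\text{for all }i .
\]
\end{definition}

These are the thrifty equilibria of \cite{GTV} and, up to a rescaling of $\eps$, their approximate equilibria. The definition in \cite{JPQY} asks instead that all goods be sold and all budgets spent, and it permits negative prices. Their existence theorem assumes:
\begin{itemize}
\item[(C1)] each good $j$ has a buyer $i$ with $u_{ij}>0$ who may take any amount of it;
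\item[(C2)] each buyer $i$ has a good $j$ with $u_{ij}>0$ that occurs in none of her constraints.
\end{itemize}
Under (C1), bounded demand forces all prices to be positive. Under (C2), every optimal bundle then costs exactly $w_i$. Hence the two definitions agree when both conditions hold.

Equilibria can be irrational. An \emph{exact} equilibrium is given by one real algebraic number, specified by an integer polynomial and an isolating interval, together with rational polynomials that express all coordinates in terms of it.

The model contains PLC utilities $U_i(x)=\min_l(a_{il}\cdot x+c_{il})$ with $a_{il},c_{il}\ge0$. For each buyer $i$, add an auxiliary good of capacity $U_i(s)+1$ and let it be the only good she values. Require her amount $\tau_i$ of it to satisfy $\tau_i-a_{il}\cdot x_i\le c_{il}$ for all $l$. At a positive price no other buyer would take this good and buyer $i$ would not exhaust it, so its equilibrium price is zero. Thus every equilibrium restricts to an equilibrium of the PLC market. Conversely, an $\eps$-equilibrium of the PLC market extends by taking $\tau_i=U_i(x_i)$ at price zero.

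\subsection{Large Weights Force Satiation}

We use the standard bounds on the size of solutions of rational linear systems \cite[Chapter 10]{Sch} throughout.

\begin{lemma}(Satiation Threshold)\label{lem:sat}
One can compute in polynomial time an integer $\Lambda\ge4$ with the following property. If $p\ge0$, $p\cdot s\le W+1$ and $\alpha\ge\Lambda/2$, then every maximizer of $\alpha u_i\cdot x-p\cdot x$ over $X_i$ is satiating for buyer $i$.
\end{lemma}

\begin{proof}
Suppose a maximizer $x$ is not satiating. Then some feasible direction $d$ at $x$ has $u_i\cdot d=1$. The feasible directions are the solutions of a subsystem of $A^{(i)}d\le0$, $d\ge0$. We may therefore take $\|d\|_\infty\le D$, for a computable $D=2^{\poly(L)}$ that does not depend on $x$. Optimality gives $\alpha\le p\cdot d\le D(W+1)/\min_js_j$. Any integer $\Lambda\ge4$ larger than twice this bound works.
\end{proof}

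\section{Social Optimization Problem with Welfare Weights}\label{sec:sop}

In this section we describe the equilibria as the zeros of a function on a polyhedron. The function depends on only $3n+1$ linear forms, which lets us round approximate zeros to exact ones when $n$ is fixed.

\subsection{A Weighted Social Optimization Problem}

The budget perturbed social optimization problem of \cite{JPQY} is
\begin{equation}\tag{BP-SOP}
\max\Big\{\sum_i(w_i+\lambda_i)\log(u_i\cdot x_i): x_i\in X_i,\ \sum_ix_i=s\Big\}.
\end{equation}
We work with its linearization at weights $\alpha\in\R^n_{\ge0}$,
\begin{equation}\tag{W-SOP}
\max\Big\{\sum_i\alpha_i\,u_i\cdot x_i: x_i\in X_i,\ \sum_ix_i\le s\Big\},
\end{equation}
which is a feasible and bounded linear program. Let $Y$ be the polyhedron of all non-negative $y=(x,\alpha,p,r)$ with
\[
x_i\in X_i,\qquad \sum_ix_i\le s,\qquad p+A^{(i)\top}r_i\ge\alpha_iu_i\qquad\text{for all }i .
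\]
For $y\in Y$ define $e_i=e_i(y)=\alpha_i\,u_i\cdot x_i-b_i\cdot r_i$. We have
\begin{equation}\label{eq:weak}
\alpha_i\,u_i\cdot x'-p\cdot x'\le b_i\cdot r_i\qquad\text{for all }x'\in X_i,
\end{equation}
and consequently
\begin{equation}\label{eq:chain}
e_i\le p\cdot x_i,\qquad \sum_ie_i\le p\cdot\sum_ix_i\le p\cdot s .
\end{equation}
Call $y$ \emph{balanced} if $\sum_ie_i=p\cdot s$. For a given $\alpha$, the balanced points are exactly the optimal primal--dual pairs of W-SOP. At a balanced point all inequalities in \eqref{eq:chain} are equalities. So buyer $i$ spends $e_i$, unsold goods have price zero, and $x_i$ maximizes $\alpha_iu_i\cdot x-p\cdot x$ over $X_i$.

\subsection{Characterizing Market Equilibria}

Define the \emph{residual} of $y\in Y$ by
\[
\rho(y)=\max\Big\{p\cdot s-\sum_ie_i,\ \ \max_i\big|\min\{\Lambda-\alpha_i,\ w_i-e_i\}\big|\Big\}.
\]

\begin{theorem}(Characterization of Market Equilibria)\label{thm:char}
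In every market, the following statements about $(x,p)$ are equivalent.
\begin{itemize}
\item[(a)] The pair $(x,p)$ is an equilibrium.
\item[(b)] It extends to a balanced point with $\alpha>0$ and $e_i\le w_i$ for all $i$, at which every buyer with $e_i<w_i$ holds a satiating bundle.
\item[(c)] It extends to a point $y\in Y$ with $\rho(y)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(c)$\Rightarrow$(b). The point is balanced and $e_i\le w_i$, so $p\cdot s\le W$. If $e_i=w_i$, then $\alpha_i>0$. Otherwise $\alpha_i=\Lambda$, and $x_i$ is satiating by Lemma~\ref{lem:sat}.

(b)$\Rightarrow$(a). Every $x'\in X_i$ satisfies $\alpha_i\,u_i\cdot(x'-x_i)\le p\cdot x'-p\cdot x_i$. So $x_i$ is optimal for IOP if $p\cdot x_i=w_i$, and otherwise it is optimal because it is satiating. The same inequality shows that no bundle of equal utility is cheaper.

(a)$\Rightarrow$(c). Note that $p\cdot s\le W$. Suppose first that $x_i$ is not satiating. Take an optimal dual solution $(\beta_i,\tilde r_i)\ge0$ of IOP, so that
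\begin{equation}\label{eq:iopdual}
\beta_ip+A^{(i)\top}\tilde r_i\ge u_i,\qquad V_i(p)=\beta_iw_i+b_i\cdot\tilde r_i .
\end{equation}
If $\beta_i=0$, then $V_i(p)$ would bound $u_i\cdot x$ on all of $X_i$. So $\beta_i>0$, and we set $\alpha_i=1/\beta_i$ and $r_i=\tilde r_i/\beta_i$. Then $e_i=w_i=p\cdot x_i$. By \eqref{eq:weak}, $x_i$ maximizes $\alpha_iu_i\cdot x-p\cdot x$, so $\alpha_i<\Lambda$ by Lemma~\ref{lem:sat}.

If $x_i$ is satiating, set $\alpha_i=\Lambda$. The function $\Lambda u_i\cdot x-p\cdot x$ is bounded above on $X_i$, and its maximizers are satiating. Since $x_i$ is a cheapest satiating bundle, it is one of them. Duality gives $r_i$ with $e_i=p\cdot x_i\le w_i$.

In both cases $e_i=p\cdot x_i$, so market clearing gives $\sum_ie_i=p\cdot s$.
\end{proof}

Under (C2) no bundle is satiating. Statement (b) then says that $\alpha_i=(w_i+\lambda_i)/(u_i\cdot x_i)$ with $\lambda_i=b_i\cdot r_i$. If (C1) also holds, this substitution turns balance into the KKT system of BP-SOP, and we recover the fixed point condition of \cite{JPQY}.

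\subsection{From Approximate to Exact Equilibria}

Let $Y_R$ be the polytope of points of $Y$ with all coordinates at most $R$.

\begin{lemma}(Residual and Approximation)\label{lem:approx}
\begin{itemize}
\item[(a)] Let $y\in Y$ and $\rho(y)\le\delta\le\min\{1/(n+1),\min_iw_i/2\}$. Then $(x,p)$ is a $C\delta$-equilibrium, where $C=2\max\{1,\max_iu_i\cdot s/w_i\}$.
\item[(b)] Suppose no buyer has a satiating bundle. A rational $\eps$-equilibrium with $\eps\le1/(n+1)$ can be extended in polynomial time to a point $y\in Y_R$ with $\rho(y)\le(n+1)(\Lambda+1)\eps$. Here $R=2^{\poly(L)}$ does not depend on $\eps$.
\end{itemize}
\end{lemma}

\begin{lemma}(Rounding)\label{lem:round}
For each fixed $n$ there is a polynomial $q$ with the following property. Given an integer $R$ and a rational $y\in Y_R$ with $\rho(y)\le2^{-q(L+\log R)}$, one can compute an exact equilibrium in polynomial time.
\end{lemma}

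The proofs are in \ref{app:approx} and \ref{app:round}.

\section{The Fixed Point Iteration May Cycle}\label{sec:cycle}

Algorithm 1 of \cite{JPQY} solves BP-SOP at the current $\lambda$, replaces each $\lambda_i$ by $b_i\cdot r_i$, and repeats. One constraint is enough to make it fail.

\begin{proposition}(Non-Convergence of the Fixed Point Iteration)\label{prop:cycle}
There is a market with two buyers, three goods and one constraint, satisfying (C1) and (C2), in which the iteration enters a cycle of length two from every initial $\lambda_1\ge0$ other than the fixed point.
\end{proposition}

\begin{proof}
Let $s=(2,4,1)$. Buyer 1 has $u_1=(10,1,1)$, $w_1=30$ and the constraint $x_{12}-x_{11}\le3$. Buyer 2 has $u_2=(42,1,0)$, $w_2=21$ and no constraint, so $\lambda_2=0$. Write $\lambda=\lambda_1$.

For $0\le\lambda\le3/2$, the allocation $x_1=(1,4,1)$, $x_2=(1,0,0)$ satisfies the KKT conditions of BP-SOP with
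\[
\alpha=(2+\lambda/15,\ 1/2),\qquad r=1-2\lambda/3,\qquad p=(21,\ \alpha_1-r,\ \alpha_1).
\]
The multiplier $r$ is unique, because both buyers hold good 1 and hence $10\alpha_1+r=42\alpha_2$.

For $\lambda>3/2$, the KKT conditions hold at $x_1=(\xi,4,1)$, $x_2=(2-\xi,0,0)$ with $\xi=(2\lambda+49.5)/(\lambda+51)\in(1,2)$. The constraint is slack there, so $r=0$.

The iteration is therefore $\lambda\mapsto\max\{0,3-2\lambda\}$. On $[0,3/2]$ it doubles the distance to the fixed point $1$. Every other orbit thus reaches $[3/2,\infty)$ and continues $0,3,0,3,\dots$
\end{proof}

\section{Algorithms to Compute Equilibrium Prices}\label{sec:alg}

We replace the iteration by bisection whenever the search can be made one-dimensional. This happens in two cases, which we treat in turn. We then give an upper bound for every fixed $n$. None of these results assumes (C1) or (C2).

\subsection{Markets with Two Buyers}

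\begin{theorem}(Exact Equilibria for Two Buyers)\label{thm:two}
Every market with at most two buyers has a rational equilibrium, and one can be computed in time $\poly(L)$.
\end{theorem}

\begin{hproof}
Scaling $(\alpha,p,r)$ preserves balance, so it suffices to make spending proportional to the budgets. We bisect on $\alpha_1/(\alpha_1+\alpha_2)$ until the interval contains at most one breakpoint of W-SOP. The solutions at its two ends are joined by three segments of balanced points, and on each segment spending is affine.
\end{hproof}

The full proof is in \ref{app:two}.

\subsection{Markets with One Non-Homogeneous Buyer}

\begin{theorem}(Equilibria with One Non-Homogeneous Buyer)\label{thm:one}
If $k\le1$, an $\eps$-equilibrium can be computed in time $\poly(L,\log(1/\eps))$ for any number of buyers. If moreover $n$ is fixed, an exact equilibrium can be computed in time $\poly(L)$.
\end{theorem}

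\begin{hproof}
Once the weight $\alpha_1$ of the non-homogeneous buyer is fixed, a convex program makes all other buyers spend their budgets. We bisect on $\alpha_1$ until the total value $p\cdot s$ of the goods equals $W$, unless buyer 1 is satiated first.
\end{hproof}

The full proof is in \ref{app:one}.

\subsection{Markets with a Fixed Number of Buyers}

\begin{theorem}(Membership in PPAD)\label{thm:member}
For every fixed $n$, computing an exact equilibrium is in PPAD. The same holds for an $\eps$-equilibrium with $\eps$ given in binary.
\end{theorem}

The proof in \ref{app:member} interpolates solutions of W-SOP on a fine grid of weights, finds an approximate Brouwer fixed point, and applies Lemma~\ref{lem:round}.

\section{Hardness of Computing Equilibrium Prices}\label{sec:hard}

We now show that the first case not covered by Theorems~\ref{thm:two} and \ref{thm:one} is already hard. We begin with knapsack constraints and then pass to PLC utilities.

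\subsection{Three Buyers with Knapsack Constraints}

\begin{theorem}(Hardness for Three Buyers)\label{thm:hard}
Computing an exact equilibrium is PPAD-hard for markets with three buyers that satisfy (C1) and (C2). This holds even if
\begin{itemize}
\item[(i)] the budgets are equal and buyer 3 has no constraints, and
\item[(ii)] each of buyers 1 and 2 has pairwise disjoint knapsacks, of at most three goods each.
\end{itemize}
Computing an $\eps$-equilibrium of such a market, with $\eps$ given in binary, is also PPAD-hard.
\end{theorem}

\begin{hproof}
The ratios of the three weights $\alpha_i$ encode a point of a Sperner triangle. Each knapsack acts as a small auction whose clearing level is the minimum or the maximum of its inputs. Such gates suffice to extract the bits of the point and to evaluate the colouring at thirteen nearby samples. The goods that carry this computation have negligible total value. The outputs, in contrast, set the prices of goods of capacity one. Equal budgets then force all three colours to occur among the samples.
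\end{hproof}

The full proof is in \ref{app:hard}.

\subsection{Three Buyers with Piecewise Linear Concave Utilities}

\begin{theorem}(Fisher Markets with PLC Utilities)\label{thm:plc}
Consider Fisher markets without additional constraints, in which each PLC utility is given as an explicit minimum of affine functions. With two buyers, an exact equilibrium can be computed in polynomial time. With three buyers the problem is PPAD-complete, and so is computing an $\eps$-equilibrium with $\eps$ given in binary. Hardness holds even if the budgets are equal and every affine piece is strictly increasing in every good.
\end{theorem}

\begin{hproof}
We replace the knapsacks by an exact penalty, which makes the utilities concave but not monotone. Bundling every good with a large amount of one unconstrained good restores monotonicity. We then give each buyer the same large stock of that good, which is harmless because the budgets are equal.
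\end{hproof}

The full proof is in \ref{app:plc}. Combining our results gives the classification.

\begin{corollary}(Complexity Dichotomy)
Fix $n$ and $k\le n$. Computing an exact equilibrium of a market with $n$ buyers, at most $k$ of them non-homogeneous, takes polynomial time if $n\le2$ or $k\le1$. Otherwise it is PPAD-complete.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:two}--\ref{thm:hard}. For $n>3$, add unconstrained buyers to the market of Theorem~\ref{thm:hard}, each of whom values only one new good that nobody else values. All equilibrium prices are positive, so the new buyers do not interact with the original ones.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

The fixed point that describes equilibria under linear constraints has $\min\{k,n-1\}$ degrees of freedom. We have shown that one degree of freedom can be handled efficiently, while two already make the problem PPAD-hard. In particular, unless PPAD is solvable in polynomial time, no update rule with polynomial time steps reaches an $\eps$-equilibrium in $\poly(L,\log(1/\eps))$ steps on all markets with three buyers.

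Some questions remain. Our algorithms are centralized, and we do not settle the convergence of the distributed ADMM scheme of \cite{JPQY} for non-homogeneous constraints. When (C1) or (C2) fails, we compute equilibria in the sense of Definition~\ref{def:eq}, and we do not decide whether one with all goods sold and all budgets spent exists. Finally, our hard instances use knapsacks of three goods, and we do not know whether two goods suffice under the other restrictions of Theorem~\ref{thm:hard}.

\appendix
\section{Appendix}

We write $v_i=u_i\cdot x_i$, and note that $v_i\le u_i\cdot s$ on $Y$. We also use the following fact. If a linear system has a matrix of size $\poly(L)$, then its basic solutions are bounded by $2^{\poly(L)}$ times the largest absolute value of a right-hand side, whatever the precision of the right-hand sides.

\subsection{Proof of Lemma~\ref{lem:approx}}\label{app:approx}

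(a) We have $e_i\le w_i+\delta$ and $p\cdot s\le\sum_ie_i+\delta\le W+1$. By \eqref{eq:chain},
\[
p\cdot\Big(s-\sum_ix_i\Big)\le\delta,\qquad p\cdot x_i\le e_i+\delta\le w_i+2\delta .
\]
For each $i$, either $w_i-e_i\le\delta$ or $\Lambda-\alpha_i\le\delta$.

In the first case $\alpha_iv_i\ge e_i\ge w_i/2$, so $\alpha_i\ge w_i/(2u_i\cdot s)$. Applying \eqref{eq:weak} to affordable bundles gives $\alpha_i(V_i(p)-v_i)\le w_i-e_i\le\delta$. Hence $V_i(p)-v_i\le C\delta$.

In the second case $\alpha_i\ge\Lambda/2+1$. By \eqref{eq:weak} and $u_i\ge0$, the function $(\Lambda/2)u_i\cdot x-p\cdot x$ is bounded above on $X_i$. Let $x^\circ$ maximize it and put $v^\circ=u_i\cdot x^\circ$. By Lemma~\ref{lem:sat}, $x^\circ$ is satiating. Now
\[
\alpha_iv^\circ-p\cdot x^\circ\le b_i\cdot r_i\le\alpha_iv_i-p\cdot x_i+\delta,
\qquad
\tfrac\Lambda2v_i-p\cdot x_i\le\tfrac\Lambda2v^\circ-p\cdot x^\circ .
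\]
Adding these gives $(\alpha_i-\Lambda/2)(v^\circ-v_i)\le\delta$. Hence $V_i(p)-v_i\le v^\circ-v_i\le\delta$.

(b) We have $p\cdot s\le W+(n+1)\eps\le W+1$, and each $V_i(p)$ is finite. Compute a solution of \eqref{eq:iopdual}. Since $u_i\cdot x$ is unbounded on $X_i$, we have $\beta_i>0$. Put $\alpha_i=1/\beta_i$, and let $r_i$ be a basic optimal solution of
\[
\min\{b_i\cdot r: r\ge0,\ A^{(i)\top}r\ge\alpha_iu_i-p\}.
\]
The vector $\tilde r_i/\beta_i$ is feasible here, so $b_i\cdot r_i\le\alpha_iV_i(p)-w_i$. By \eqref{eq:weak}, $\alpha_iu_i\cdot x-p\cdot x$ has a maximizer on $X_i$, so $\alpha_i<\Lambda$ by Lemma~\ref{lem:sat}. Thus all coordinates of $y$ are at most $2^{\poly(L)}$, and
\[
w_i-\Lambda\eps\le e_i\le p\cdot x_i\le w_i+\eps .
\]
The bound on $\rho(y)$ follows. \qed

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

The residual depends on $y$ only through the $3n+1$ linear forms $\alpha_i$, $u_i\cdot x_i$, $b_i\cdot r_i$ and $p\cdot s$. By linear programming, find a vertex $y'$ of the polytope of points of $Y_R$ at which these forms have the same values as at $y$. Then $\rho(y')=\rho(y)$, and $y'$ lies on a face of $Y_R$ of dimension at most $3n+1$. By the algorithmic version of Carath\'eodory's theorem \cite[Theorem 6.5.11]{GLS}, we can find at most $3n+2$ vertices of $Y_R$ whose convex hull $P$ contains $y'$. These vertices have size $\poly(L+\log R)$, independently of $y$.

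Let $\rho^*=\min_P\rho$. In barycentric coordinates, $\rho^*$ is defined by a first-order formula over the reals. Its number of variables, number of polynomials and degrees are bounded in terms of $n$, and its coefficients have size $\poly(L+\log R)$.

For such formulas, quantifier elimination produces polynomials of bounded degree with coefficients of polynomial size. Moreover, a point satisfying such a formula can be computed in polynomial time, in the representation of Section~\ref{sec:model} \cite[Chapters 13 and 14]{BPR}. So $\rho^*$ is a root of a non-zero integer polynomial whose coefficients have size $\poly(L+\log R)$. By Cauchy's bound, either $\rho^*=0$ or $\rho^*>2^{-q(L+\log R)}$ for a suitable polynomial $q$. The hypothesis excludes the second case. We compute a zero of $\rho$ in $P$, which is an equilibrium by Theorem~\ref{thm:char}. \qed

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}

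We may assume $n=2$, by adding a buyer with zero utility if necessary. For $\theta\in(0,1)$, linear programming gives a balanced point $y(\theta)$ with $\alpha=(\theta,1-\theta)$. Put
\[
g(y)=w_2\,p\cdot x_1-w_1\,p\cdot x_2 .
\]

\textbf{Zeros of $g$.} Let $y$ be balanced with $\alpha>0$. If $p=0$, both bundles are satiating, and $(x,p)$ is an equilibrium by Theorem~\ref{thm:char}(b). Otherwise $e_1+e_2>0$, and we can scale $(\alpha,p,r)$ so that $\max_ie_i/w_i=1$. If $g(y)=0$, then $e_i=w_i$ for both buyers after scaling, and we again have an equilibrium.

\textbf{The end points.} Choose $\theta_0\in(0,1/2)$ of polynomial size with $(1-\theta_0)/\theta_0\ge\Lambda\max_iu_i\cdot s/w_i$. Suppose that $g(y(\theta_0))>0$. After scaling, $e_1=w_1$ and $e_2<w_2$. Then $\alpha_1\ge w_1/(u_1\cdot s)$, so $\alpha_2\ge\Lambda$. Since $p\cdot s\le W$, Lemma~\ref{lem:sat} shows that $x_2$ is satiating, and we have an equilibrium. The case $g(y(1-\theta_0))<0$ is symmetric. We may therefore assume $g(y(\theta_0))<0<g(y(1-\theta_0))$.

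\textbf{Bisection.} As a function of $\theta$, the optimal value of W-SOP is the upper envelope of the lines $\theta v_1+(1-\theta)v_2$ given by the vertices of its feasible region. Its breakpoints have size $\poly(L)$, so any two of them are at least $\Delta=2^{-\poly(L)}$ apart. Polynomially many bisection steps either find a zero of $g$, or give $\theta^-<\theta^+<\theta^-+\Delta$ and balanced points $y^\pm=y(\theta^\pm)$ with $g(y^-)<0<g(y^+)$.

The interval $[\theta^-,\theta^+]$ contains at most one breakpoint. An allocation that is optimal at an interior point of a linear piece is optimal on that whole piece. Hence $x^-$ and $x^+$ are both optimal at some $\theta^*$ in the interval. We find $\theta^*$ by intersecting their two lines, and take $\theta^*=\theta^-$ if the lines coincide.

\textbf{Interpolation.} Write $z=(\alpha,p,r)$, and let $z^*$ be this part of $y(\theta^*)$. The four points
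\[
(x^-,z^-),\qquad(x^-,z^*),\qquad(x^+,z^*),\qquad(x^+,z^+)
\]
are balanced. The balance equation and $g$ are both affine in $x$ for fixed $z$, and affine in $z$ for fixed $x$. So the three segments joining consecutive points consist of balanced points with $\alpha>0$, and $g$ is affine on each. Since $g$ changes sign along this path, solving one linear equation gives a rational zero of $g$, and hence a rational equilibrium. \qed

\subsection{Proof of Theorem~\ref{thm:one}}\label{app:one}

Let all buyers $i\ge2$ be homogeneous, so that their sets $X_i$ are cones. If $u_i\cdot x=0$ on such a cone, give buyer $i$ the empty bundle and remove her. For each remaining $i\ge2$, compute $d_i\in X_i$ with $u_i\cdot d_i=1$. These buyers have no satiating bundle, and \eqref{eq:weak} gives $\alpha_i\le p\cdot d_i$ on $Y$.

\textbf{A convex program for fixed $\alpha_1$.} For $\tau\in[0,\Lambda]$, maximize $\tau v_1+\sum_{i\ge2}w_i\log v_i$ over the feasible region of W-SOP. The optimum is attained and finite, because small multiples of the $d_i$ are feasible. The constraints are linear, so KKT multipliers exist. They give a balanced point with $\alpha_1=\tau$ and $e_i=\alpha_iv_i=w_i$ for $i\ge2$. At this point
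\[
p\cdot s\le\Lambda\,u_1\cdot s+W,\qquad w_i/(u_i\cdot s)\le\alpha_i\le p\cdot d_i\quad(i\ge2),
\]
and each $r_i$ may be taken basic. So for one integer $R=2^{\poly(L)}$, independent of $\tau$, the point lies in
\[
Y'=\{y\in Y_R:\alpha_i\ge w_i/(u_i\cdot s)\text{ for all }i\ge2\}.
\]
It also satisfies $\Phi\le0$, where
\[
\Phi(y)=\max\Big\{p\cdot s-e_1-(W-w_1),\ \ \max_{i\ge2}\Big(\frac{w_i}{\alpha_i}-v_i\Big)\Big\}.
\]
On the rational polytope $Y'\cap\{\alpha_1=\tau\}$, the function $\Phi$ is convex and $2^{\poly(L)}$-Lipschitz. Let $0<\delta<w_1$. The ellipsoid method \cite[Theorem 4.3.13]{GLS}, run in the affine hull of this polytope, finds a rational point $y(\tau)$ in it with $\Phi\le\delta$. The running time is polynomial in $L$, the size of $\tau$ and $\log(1/\delta)$.

\textbf{Bisection.} At $y(0)$ we have $e_1\le0$, so $p\cdot s\le W-w_1+\delta<W$. If $p\cdot s\le W$ at $y(\Lambda)$, put $y=y(\Lambda)$. Otherwise bisect to find $\tau^-<\tau^+\le\tau^-+\delta$ such that $p\cdot s\le W$ at $y(\tau^-)$ and $p\cdot s>W$ at $y(\tau^+)$. Let $y$ be the convex combination of these two points with $p\cdot s=W$. The value $e_1(y)$ differs from the same combination of the two values of $e_1$ by at most $\delta\,u_1\cdot s$, and all other terms of $\Phi$ are convex.

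In both cases $y\in Y'$, $\alpha_1\le\Lambda$, $p\cdot s\le W$ and $\Phi(y)\le\delta(1+u_1\cdot s)$. Moreover, $p\cdot s=W$ or $\alpha_1=\Lambda$.

\textbf{The residual.} Put $\gamma=R\delta(1+u_1\cdot s)$. Let $\tilde w_1=w_1-(W-p\cdot s)$, and let $\tilde w_i=w_i$ for $i\ge2$. The bound on $\Phi$ gives $e_i\ge\tilde w_i-\gamma$ for all $i$. Since $\sum_ie_i\le p\cdot s=\sum_i\tilde w_i$, we obtain
\[
|e_i-\tilde w_i|\le n\gamma,\qquad p\cdot s-\sum_ie_i\le n\gamma .
\]
For $i\ge2$, \eqref{eq:weak} and Lemma~\ref{lem:sat} give $\alpha_i<\Lambda$. For buyer 1, either $\tilde w_1=w_1$, or $\alpha_1=\Lambda$ and $\tilde w_1\le w_1$. Therefore $\rho(y)\le n\gamma$. Since $R$ does not depend on $\delta$, a suitable choice of $\delta$ proves the two claims, by Lemma~\ref{lem:approx}(a) and Lemma~\ref{lem:round} respectively. \qed

\subsection{Proof of Theorem~\ref{thm:member}}\label{app:member}

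Let $\delta$ be a negative power of two, and take the Kuhn triangulation of $[0,\Lambda]^n$ with mesh $\delta$. For each grid point $\alpha^l$, let $y^l$ be the balanced point with basic dual part that is returned by a fixed polynomial time algorithm. All $y^l$ lie in $Y_R$ for some $R=2^{\poly(L)}$ that does not depend on $\delta$. If $\alpha=\sum_l\nu_l\alpha^l$ in a simplex of the triangulation, define
\[
\bar y(\alpha)=\sum_l\nu_ly^l\in Y_R,\qquad \bar e_i(\alpha)=\sum_l\nu_le_i(y^l).
\]
Put $\kappa=1/(1+\max_iu_i\cdot s)$ and
\[
f_i(\alpha)=\min\{\Lambda,\ \alpha_i+\kappa(w_i-\bar e_i(\alpha))\}.
\]
Since $\bar e_i(\alpha)\le\alpha_i\,u_i\cdot s$, the map $f$ sends $[0,\Lambda]^n$ into itself. It can be evaluated in polynomial time, and its Lipschitz constant is $2^{\poly(L)}/\delta$. For such maps, finding $\alpha$ with $\|f(\alpha)-\alpha\|_\infty\le\delta$ is in PPAD \cite[Proposition 2.2]{EY}.

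For this $\alpha$ we have $|\min\{\Lambda-\alpha_i,w_i-\bar e_i\}|\le\delta/\kappa$. At the point $\bar y=\bar y(\alpha)$ we have $p\cdot s=\sum_i\bar e_i$, and
\[
|e_i(\bar y)-\bar e_i|=\Big|\sum_l\nu_l(\alpha_i-\alpha_i^l)v_i^l\Big|\le\delta/\kappa .
\]
Hence $\rho(\bar y)\le(n+1)\delta/\kappa$. For a suitable $\delta$ of polynomial size, Lemma~\ref{lem:round} gives an exact equilibrium and Lemma~\ref{lem:approx}(a) gives an $\eps$-equilibrium. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

\subsubsection{Sampling the Sperner Colouring}

For an integer $N\ge1$ given in binary, let $S_N=\{z\in\Z^3_{\ge0}:z_1+z_2+z_3=N\}$. A \emph{small triangle} consists of three lattice points, any two of which differ by a permutation of $(1,-1,0)$. We are given a Boolean circuit for a colouring $\chi:S_N\to\{1,2,3\}$ with $z_{\chi(z)}>0$ for all $z$. Finding a small triangle in $S_N$ that carries all three colours is PPAD-complete \cite{CD}.

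Extend $\chi$ to all $z\in\Z^3$ with coordinate sum $N$. Outside $S_N$, let $\chi(z)=3$ if $z_3>0$, and otherwise let $\chi(z)$ be the least $i$ with $z_i>0$. The condition $z_{\chi(z)}>0$ still holds, and $\chi(z)\ne3$ implies $z_3\le N$.

Put $M=N+2$, $\eta=1/32$ and $\mathcal D=[0,1]\times[0,4M]$. For $(a,c)\in\mathcal D$ and $h=1,\dots,13$, define
\[
\zeta_h=Ma-\frac h{16},\qquad\zeta_h'=Mc+\frac h{16},\qquad
z^h=\big(\lfloor\zeta_h\rfloor,\ N-\lfloor\zeta_h\rfloor-\lfloor\zeta'_h\rfloor,\ \lfloor\zeta'_h\rfloor\big).
\]
Call $h$ \emph{regular} if both $\zeta_h$ and $\zeta'_h$ are at distance at least $\eta$ from $\Z$.

\begin{lemma}(Properties of the Samples)\label{lem:samples}
\begin{itemize}
\item[(a)] At most two values of $h$ are not regular.
\item[(b)] If $\chi(z^h)=1$, then $a\ge1/M$ and $c\le1$. If $\chi(z^h)=2$, then $1-a\ge1/M$ and $c\le1$. If $\chi(z^h)=3$, then $c>1/(6M)$.
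\item[(c)] If all three colours occur among the points $z^h$, then these points form a small triangle in $S_N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Distinct $\zeta_h$ are at distance at least $1/16$ modulo one, so at most one of them is closer than $\eta$ to $\Z$. The same holds for the $\zeta'_h$.

(b) Colours 1 and 2 imply $z^h_3\le N$, and hence $c\le1$. Colour 1 gives $\zeta_h\ge1$, so $a\ge1/M$. Colour 2 gives $N-1\ge\lfloor\zeta_h\rfloor+\lfloor\zeta'_h\rfloor>M(a+c)-2$, so $1-a>1/M$. Colour 3 gives $Mc\ge1-13/16>1/6$.

(c) As $h$ increases, $z^h_1$ decreases at most once and $z^h_3$ increases at most once, each time by one. So there are at most three distinct points, and if there are three they form a small triangle. Each coordinate is positive at the vertex of the corresponding colour, and therefore non-negative at all three vertices.
\end{proof}

\subsubsection{A Network of Comparisons}

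A \emph{network} is a directed acyclic graph with nodes $1,\dots,T$ in topological order. Each node has an \emph{owner} in $\{1,2\}$, has one or two incoming arcs, and is incident to at most three arcs. Nodes and arcs have values, which are functions of $(a,c)$. There are two kinds of arcs.
\begin{itemize}
\item A \emph{source arc} $e$ has no tail. Its value is $\xi_ec$ for a rational number $\xi_e$.
\item An \emph{inner arc} $e$ from $t'$ to $t$ joins nodes with different owners. Its value is $f_{t'}+\ell_e(a)$, where $f_{t'}$ is the value of $t'$ and $\ell_e$ is a rational affine function.
\end{itemize}
The value $f_t$ of a node is either the minimum or the maximum of the values of its incoming arcs. We call $t$ a min node or a max node accordingly. A node with one incoming arc counts as a min node.

\begin{lemma}(Evaluating the Colouring)\label{lem:network}
One can construct in polynomial time a network with $26$ output nodes $(h,i)$, for $1\le h\le13$ and $i\in\{1,2\}$, with the following properties. Node $(h,i)$ is owned by $i$, and has one incoming arc and no outgoing arc. On $\mathcal D$ its value $O_{h,i}$ lies in $[-\eta,\eta]$, and for regular $h$
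\[
O_{h,i}=\eta\big(\mathbf 1[\chi(z^h)=i]-\mathbf 1[\chi(z^h)=3]\big).
\]
\end{lemma}

\begin{proof}
We first compute $O_{h,i}$ from affine functions of $(a,c)$, using minimum, maximum, negation and addition of constants. Choose $J$ with $2^J>4M^2+2$. Let $\zeta$ be $\zeta_h+1$ or $\zeta'_h+1$, so that $0<\zeta<2^J$. Define
\[
d_J=\zeta-2^{J-1},\qquad d_{l-1}=\max\{d_l,-d_l\}-2^{l-2}\quad(l=J,\dots,2).
\]
Then $|d_l|\le2^{l-1}$, and every $d_l$ has the same distance to $\Z$ as $\zeta$.

If $\zeta\notin\Z$, the signs of the $d_l$ determine $\lfloor\zeta\rfloor$ in polynomial time. Indeed, the sign of $d_1$ determines $\lfloor d_1\rfloor\in\{-1,0\}$. Next, $\lfloor d_{l-1}\rfloor$ and the sign of $d_l$ determine $\lfloor d_l\rfloor$. For regular $h$, the quantity $\max\{-\eta,\min\{\eta,d_l\}\}$ equals $\eta$ times the sign of $d_l$.

On the values $\pm\eta$, minimum, maximum and negation act as AND, OR and NOT. They also preserve the interval $[-\eta,\eta]$. So we can simulate a Boolean circuit that computes the colour from these signs. This gives $F_{h,1},F_{h,2},F_{h,3}\in[-\eta,\eta]$ such that, for regular $h$, $F_{h,i}=\eta$ if $\chi(z^h)=i$ and $F_{h,i}=-\eta$ otherwise. Set
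\[
O_{h,i}=\min\{\max\{F_{h,i},0\},\,-F_{h,3}\}.
\]

It remains to put this computation in network form. We remove negations by computing every value together with its negative, using $-\max\{f,f'\}=\min\{-f,-f'\}$. An affine function $\xi_0+\xi_1a+\xi_2c$ is produced by a source arc with coefficient $\xi_2$, followed by a node and an arc with label $\xi_0+\xi_1a$. Added constants become arc labels. Nodes with one incoming arc copy a value. We use binary trees of such nodes to bound the degrees and to give each output its own node. We then assign the owners, as prescribed for the outputs and arbitrarily elsewhere. Finally, we subdivide every arc whose ends have the same owner by a copying node of the other owner.
\end{proof}

For an inner arc put $\ell_e^1=\ell_e(1)$ and $\ell_e^2=\ell_e(0)$. Let $\Gamma\ge1$ be an integer that bounds all $|\xi_e|$, all $|\ell^i_e|$, and all $|f_t|$ on $\mathcal D$. Summing the absolute values of the coefficients gives such a $\Gamma$ of polynomial size.

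\subsubsection{The Market}

All three budgets equal one. Put
\[
B=100M\Gamma,\qquad\sigma=\frac1{10^5BM^2},\qquad\sigma_t=5^{-t}\sigma,\qquad
U_t=\begin{cases}2BM&\text{if $t$ is an output node,}\\14BM&\text{otherwise.}\end{cases}
\]
The goods are listed in Table~\ref{tab:goods}. All utilities not listed are zero.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|p{0.52\linewidth}|}
\hline
\textbf{Good}&\textbf{Capacity}&\textbf{Utilities}\\ \hline
Good $0$&$13$&$B/(6M)$ for buyers 1 and 2; $B$ for buyer 3\\ \hline
Meter $g_i$, $i\in\{1,2\}$&$\sigma$&$1$ for buyer $i$\\ \hline
Source arc $e$ into $t$&$\sigma_t$&$U_t$ for the owner of $t$; $B+\xi_e$ for buyer 3\\ \hline
Inner arc $e$ from $t'$ to $t$&$\sigma_t$&$U_t-\ell_e^i$ for the owner $i$ of $t$; $U_{t'}+\ell_e^{i'}$ for the owner $i'$ of $t'$; $1$ for buyer 3\\ \hline
Output good of $t=(h,i)$&$1$&$U_t$ for buyer $i$; $1$ for buyer 3\\ \hline
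\end{tabular}
\caption{The goods of the market built from a network.}
\label{tab:goods}
\end{table}

Each node $t$ gives its owner one knapsack. It contains the goods of the arcs incident to $t$, together with the output good of $t$ if there is one. Its right-hand side is
\[
b_t=\begin{cases}1+\sigma_t/2&\text{if $t$ is an output node,}\\ \sigma_t/2&\text{if $t$ is any other min node,}\\3\sigma_t/2&\text{if $t$ is a max node.}\end{cases}
\]
Each knapsack has at most three goods. The knapsacks of one buyer are disjoint, because inner arcs join different owners. Condition (C1) holds through buyer $i$ for the meter $g_i$, and through buyer 3 for all other goods. Condition (C2) holds through good 0.

Call the meters and the arc goods \emph{minor}. Their total capacity is at most $3\sigma$, and all utilities lie in $[0,15BM]$. Hence
\begin{equation}\label{eq:minor}
15BM\sum_{j\text{ minor}}s_j\le45BM\sigma\le\frac1{2000M}.
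\end{equation}

\subsubsection{Every Equilibrium Evaluates the Network}

Let $(x,p)$ be an equilibrium. All goods are sold and each buyer spends one. Take $\alpha>0$ and $r$ from Theorem~\ref{thm:char}(b). Define the \emph{bid} of buyer $i$ on good $j$ as $\alpha_iu_{ij}-r_t$ if $j$ lies in her knapsack $t$, and as $\alpha_iu_{ij}$ if it lies in none. Complementary slackness says that $p_j$ is the highest bid on $j$, that only highest bidders receive $j$, and that $r_t=0$ unless knapsack $t$ is full. In particular $p_{g_i}=\alpha_i$. Put
\[
\mu=\alpha_1+\alpha_2,\qquad a=\alpha_1/\mu,\qquad c=\alpha_3/\mu .
\]

\begin{lemma}(Bounds on the Weights)\label{lem:weights}
We have $p_0=B\alpha_3$, $\mu\le12M\alpha_3$, and $\alpha_3\le7M\alpha_i$ for $i=1,2$. Hence $(a,c)\in\mathcal D$. The total value of the minor goods is less than $\eta\mu$.
\end{lemma}

\begin{proof}
Since $13B\alpha_3\le13p_0\le3$, we have $\alpha_3\le3/(13B)$. Suppose buyer 3 received none of good 0. By \eqref{eq:minor} she would spend at most $27\alpha_3<1$, a contradiction. So $p_0=B\alpha_3$. Comparing bids on good 0 gives $\alpha_i\le6M\alpha_3$ for $i=1,2$.

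For $i=1,2$ we also have
\[
1=p\cdot x_i\le\alpha_i\,u_i\cdot s\le\alpha_i\Big(26BM+\frac{13B}{6M}+1\Big)\le27BM\alpha_i .
\]
Thus $\alpha_3/\alpha_i\le81M/13<7M$, and $c\le4M$. Finally, every price is at most $15BM\max_i\alpha_i$, and $\max_i\alpha_i\le4M\mu$. By \eqref{eq:minor}, the minor goods have total value at most $\mu/500$.
\end{proof}

For a node $t$ with owner $i$, define
\[
\pi_t=\alpha_iU_t-r_t,\qquad\theta_t=B\alpha_3+\mu f_t(a,c).
\]

\begin{lemma}(Knapsacks Act as Gates)\label{lem:gates}
Every node $t$ with owner $i$ has $\pi_t=\min\{\alpha_iU_t,\theta_t\}$. If $t$ is not an output node, then $\pi_t=\theta_t$. If it is, then buyer $i$ receives all of its output good, at price $\pi_t$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:weights} gives $\Gamma\mu\le12M\Gamma\alpha_3=0.12\,B\alpha_3$. Consequently
\begin{equation}\label{eq:level}
\theta_t-\Gamma\mu>\alpha_3,\qquad\theta_t\le2B\alpha_3\le14BM\alpha_i .
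\end{equation}
So the second claim follows from the first. We prove the first by induction on $t$.

Let $e$ be an arc into $t$ with value $f_e$, and put $\theta_e=B\alpha_3+\mu f_e$. We claim that buyer $i$ is the unique highest bidder on $e$ if $\pi_t>\theta_e$, and is strictly outbid if $\pi_t<\theta_e$.

For a source arc, she bids $\pi_t$. Buyer 3 bids $(B+\xi_e)\alpha_3=\theta_e>0$, and the remaining buyer bids zero. This proves the claim in that case.

For an inner arc from $t'$, the tail is not an output node, so $\pi_{t'}=\theta_{t'}$ by induction. The owner $i'$ of $t'$ bids $\theta_{t'}+\ell_e^{i'}\alpha_{i'}$. By \eqref{eq:level} this exceeds the bid $\alpha_3$ of buyer 3. Buyer $i$ bids $\pi_t-\ell_e^i\alpha_i$. Since $\ell^1_e\alpha_1+\ell_e^2\alpha_2=\mu\ell_e(a)$, her bid minus that of buyer $i'$ equals $\pi_t-\theta_e$. This proves the claim.

Suppose that $\pi_t>\theta_t$. Then buyer $i$ receives all of at least one incoming good if $t$ is a min node, and all of both if it is a max node. She also receives the whole output good, if there is one, because $\pi_t>\alpha_3$. In each case the content of the knapsack exceeds $b_t$. Hence $\pi_t\le\theta_t$.

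Suppose that $\pi_t<\theta_t$. Then she receives no incoming good if $t$ is a min node, and at most one of the two if it is a max node. The outgoing goods have total capacity at most $2\sigma_t/5<\sigma_t/2$. So the knapsack is not full, $r_t=0$, and $\pi_t=\alpha_iU_t$. Since $\pi_t\le\alpha_iU_t$ always holds, the first claim follows.

For an output node, $\alpha_iU_t\ge2B\alpha_3/7>\alpha_3$ and $\theta_t>\alpha_3$. So the owner's bid $\pi_t$ is the unique highest bid on the output good.
\end{proof}

\subsubsection{Establishing Theorem~\ref{thm:hard}}

Let $n_i$ be the number of regular $h$ with $\chi(z^h)=i$. Then $n_1+n_2+n_3\ge11$. For $i=1,2$, Lemma~\ref{lem:network} and Lemma~\ref{lem:samples}(a) give
\begin{equation}\label{eq:count}
\eta(n_i-n_3-2)\le\sum_hO_{h,i}\le\eta(n_i-n_3+2).
\end{equation}
Let $E_3=13B\alpha_3$ be the total value of good 0. For $i=1,2$, let $E_i=\sum_h\pi_{(h,i)}$ be the spending of buyer $i$ on output goods. By Lemma~\ref{lem:gates},
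\begin{equation}\label{eq:spend}
E_i\le E_3+\mu\sum_hO_{h,i},
\end{equation}
with equality if $\theta_{(h,i)}\le2BM\alpha_i$ for all $h$.

\textbf{Colours 1 and 2 are not too frequent.} Buyer 3 buys only good 0 and minor goods. So $E_i\le1<E_3+\eta\mu$ for $i=1,2$. Suppose $n_i>0$. By Lemma~\ref{lem:samples}(b), $\alpha_3\le\mu\le M\alpha_i$. Hence $\theta_{(h,i)}\le(B+1)\mu\le2BM\alpha_i$ for all $h$, and \eqref{eq:spend} is an equality. Now \eqref{eq:count} gives $n_i-n_3-2<1$, that is,
\[
n_i\le n_3+2 .
\]
This is trivially true if $n_i=0$. Therefore $11\le3n_3+4$, and $n_3\ge3$.

\textbf{Colours 1 and 2 both occur.} Since $n_3>0$, Lemma~\ref{lem:samples}(b) gives $\alpha_i<\mu<6M\alpha_3$ for $i=1,2$. So buyer 3 is the unique highest bidder on good 0. Then buyer $i$ buys only her output goods and minor goods, and $E_3\le1<E_i+\eta\mu$. By \eqref{eq:spend} and \eqref{eq:count}, $n_i-n_3+2>-1$. Hence
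\[
n_i\ge n_3-2\ge1 .
\]

All three colours thus occur, and by Lemma~\ref{lem:samples}(c) the points $z^h$ solve the Sperner instance. They can be computed from the equilibrium prices, since
\[
a=\frac{p_{g_1}}{p_{g_1}+p_{g_2}},\qquad c=\frac{p_0}{B(p_{g_1}+p_{g_2})}.
\]
The market has polynomial size, so computing an exact equilibrium is PPAD-hard.

Finally, no buyer in this market has a satiating bundle. By Lemma~\ref{lem:approx}(b) and Lemma~\ref{lem:round}, there is an $\eps=2^{-\poly(L)}$ such that any rational $\eps$-equilibrium yields an exact equilibrium in polynomial time. \qed

\subsection{Proof of Theorem~\ref{thm:plc}}\label{app:plc}

The upper bounds follow from Theorems~\ref{thm:two} and \ref{thm:member}, through the embedding in Section~\ref{sec:model}. Buyers with strictly increasing PLC utilities have no satiating bundle. So Lemmas~\ref{lem:approx}(b) and \ref{lem:round} reduce the exact problem to the approximate one, and it suffices to prove exact hardness.

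\textbf{Construction.} Start from the market of \ref{app:hard}. It has $T\ge1$ knapsacks, each with $b_t>0$. Good 0 lies in none of them, and $u_{i0}\ge1$ for all $i$. Let $u_{\max}$ be the largest utility coefficient, and put
\[
H=1+Tu_{\max}+3\max_i\frac{u_i\cdot s}{s_0},\qquad G=H+1,\qquad Z=(G+3)\|s\|_1 .
\]
For bundles $x$ in which $x_0$ may be negative, define
\[
\varphi_i(x)=u_i\cdot x-H\max\Big\{0,\ -x_0,\ \max_t\Big(\sum_{j\in t}x_j-b_t\Big)\Big\},
\]
where $t$ ranges over the knapsacks of buyer $i$. This is an explicit minimum of at most $T+2$ affine functions, and it equals $u_i\cdot x$ on $X_i$. Change coordinates by
\[
x'_j=x_j\quad(j\ne0),\qquad x'_0=x_0+Z-G\sum_{j\ne0}x_j .
\]
The new market has unit budgets, utilities $U_i(x')=\varphi_i(x)$, and capacities
\[
s'_j=s_j\quad(j\ne0),\qquad s'_0=s_0+3Z-G\sum_{j\neq0}s_j>0 .
\]
In every affine piece, the coefficient of $x'_0$ is at least $1$, and that of each other $x'_j$ is at least $G-H=1$. After adding a constant to $U_i$ we may assume $U_i(0)=0$, so that all constant terms are non-negative.

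\textbf{Returning to the old coordinates.} Let $(x',p')$ be an equilibrium of the new market. Then $p'>0$, all goods are sold, and all budgets are spent. Put $p_0=p'_0$, and $p_j=p'_j-Gp'_0$ for $j\neq0$. Every bundle satisfies $p'\cdot x'=p\cdot x+Zp_0$, and we have $\sum_ix_i=s$. So all three buyers have the same value of $p\cdot x_i$, namely $\omega=p\cdot s/3$.

The bundle $s'/3$ is affordable and corresponds to $x=s/3$. Hence $\varphi_i(x_i)\ge\varphi_i(s/3)\ge-H\|s\|_1$. If $x_{i0}<0$, then also $\varphi_i(x_i)\le u_i\cdot s+Hx_{i0}\le H(\|s\|_1+x_{i0})$. Thus $x_{i0}\ge-2\|s\|_1$ in every case, and
\[
x'_{i0}\ge Z-(G+2)\|s\|_1>0 .
\]
By concavity, $x_i$ therefore maximizes $\varphi_i$ subject only to $p\cdot x\le\omega$ and $x_j\ge0$ for $j\ne0$.

\textbf{The penalty vanishes.} Fix $i$. Linear programming duality gives $\beta\ge0$ and convex weights $\nu_*,\nu_0,(\nu_t)_t$ on the pieces of $\varphi_i$ that are active at $x_i$. Here $\nu_*$ belongs to the piece $u_i\cdot x$, and $\nu_0$ to the piece $u_i\cdot x+Hx_0$. They satisfy
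\[
\beta p_0=u_{i0}+H\nu_0,\qquad\beta p_j\ge u_{ij}-H\sum_{t\ni j}\nu_t\quad(j\ne0),
\]
with equality whenever $x_{ij}>0$. In particular $\beta>0$. Applying these relations to the buyers given by (C1) shows that $p>0$, and hence $\omega>0$.

If $\nu_t>0$, then $\sum_{j\in t}x_{ij}\ge b_t>0$. So some $j\in t$ has $x_{ij}>0$, and $0<\beta p_j\le u_{ij}-H\nu_t$. Thus $H\nu_t\le u_{\max}$.

If $\nu_0>0$, then $x_{i0}\le0$, and
\[
\frac{H\nu_0s_0}3\le\frac{\beta p_0s_0}3\le\beta\omega=\beta\,p\cdot x_i\le\sum_{j\ne0}\beta p_jx_{ij}\le u_i\cdot s .
\]

By the choice of $H$, these bounds give $\nu_0+\sum_t\nu_t<1$, so $\nu_*>0$. The piece $u_i\cdot x$ is therefore active, which means that $x_i\in X_i$. Since $\varphi_i(x)=u_i\cdot x$ on $X_i$, the bundle $x_i$ is optimal for IOP at prices $p/\omega$. It is a cheapest optimal bundle by (C2). Hence $(x,p/\omega)$ is an equilibrium of the original market, and Theorem~\ref{thm:hard} completes the proof. \qed

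\end{document}
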